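# Stability of Néel order in the dilute weakly-anisotropic antiferromagnet at every concentration above percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Heisenberg model of $Mn_xZn_{1-x}F_2$ is studied rigorously in zero field. Its only anisotropy is a dipolar interaction of strength $D$ over three shells of neighbors, which dilution makes random and frustrating. For every $x$ above the percolation threshold, and for $D$ sufficiently small compared with the exchange $J$, we prove that the infinite cluster has antiferromagnetic long-range order at all temperatures below $(JD)^{1/2}[\ln (J/D)]^{-30}$. The finite clusters may be frozen in any state. In the same region the spin autocorrelation of the diluted magnet decays no faster than a power of time. Long-range order and slowly relaxing clusters, found together by neutron scattering at $x=0.35$, therefore coexist in this model at all $x_p<x<1$.

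---

The diluted rutile antiferromagnets $Mn_xZn_{1-x}F_2$ and $Fe_xZn_{1-x}F_2$ have the same percolation threshold, $x_p\approx0.245$, but behave differently near it. The iron compound has a strong single-ion anisotropy. It shows spin-glass-like behavior and no Bragg peak at $x=0.25$ and $0.27$ [1], which has been attributed to weak frustration [2]. In the manganese compound the anisotropy is weak and dipolar, and the ordered phase appears to extend to $x_p$ [3]. Montenegro, Belanger, Slanič and Fernandez-Baca [4] observed Bragg scattering at $x=0.35$ below $10.9$ K, together with slow relaxation below $7$ K. They noted that dilution randomizes the strength and direction of the anisotropy, and asked how frozen clusters affect the long-range order (LRO) near $x_p$. Their measurements in a field [5] suggest that the clusters do affect its stability.

The rigorous results known to us do not cover this situation. Order at every $x>x_p$ is known for unfrustrated Ising spins [6] and XY spins [7], with the help of ferromagnetic correlation inequalities. Heisenberg spins order in the presence of a uniform easy axis [8], even with weak random fields [9]. Order in lattice dipole systems has been proved by reflection positivity [10], which dilution destroys. Closest in method is Crawford's coarse-grained Peierls argument for XY spins on the full lattice, where a weak random field generates the anisotropy [11]. Power-law relaxation in an ordered random magnet was predicted by Huse and Fisher [12], and Wouts proved the corresponding lower bound for the dilute Ising model [13].

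In this study we prove both the order and the slow relaxation for Heisenberg spins with random, frustrating anisotropy, at every $x>x_p$. The main step is to fold the sphere of spin directions onto an octant whose diagonal is close to the $c$ axis. The fold identifies the two Néel states, never raises the exchange energy, and lowers the average anisotropy energy. Its entropy is controlled by treating the signs of spin components as Ising variables, an idea familiar from Wolff's algorithm [14].

Each site of the body-centered tetragonal lattice is occupied independently with probability $x$. Occupied nearest neighbors are joined by a bond, and clusters are defined by these bonds. Let $\sigma_i$ be the unit spin at $i$, reversed on one sublattice. With $J=k_B=1$,

$$H=E+V,\qquad E=\tfrac12\sum_{\rm bonds}|\sigma_i-\sigma_j|^2,\qquad V=D\sum_{\rm pairs}\sigma_i\cdot K(j-i)\,\sigma_j . \tag{1}$$

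The matrix $K(u)$ is symmetric, even in $u$, covariant under the tetragonal point group, and zero beyond a fixed range $R$. For dipoles

$$K(u)=\pm(1-3\hat u\hat u)/|u|^3, \tag{2}$$

with the upper sign for sites on the same sublattice. Further-neighbor exchange of order $D$ may be included in $K$. The sample is a cube whose side is a multiple of an integer $b$ defined below. Spins outside it are fixed along $z$, the unit vector of the $c$ axis. The Gibbs measure at $T=1/\beta$ is $\mu$.

Let $\mathcal C$ be the infinite cluster and $\theta$ the probability that $0\in\mathcal C$. Let $\tau(u)$ be the probability that $0$ and $u$ are both in $\mathcal C$. Let $q(u)$ be the probability that $0\in\mathcal C$ and $u$ is in a finite cluster. Define

$$A=\tfrac12\sum_u\tau(u)\left[\tfrac12(K_{xx}+K_{yy})-K_{zz}\right],\qquad Q=\sum_u q(u)\left[\tfrac16{\rm tr}\,K(u)^2\right]^{1/2}. \tag{3}$$

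Thus $A$ is the mean easy-axis anisotropy of $\mathcal C$, and $Q$ measures its coupling to the finite clusters. We put $\lambda=\ln(1/D)$. The letter $C$ denotes large constants depending only on $x$ and $K$, and $D$ is always below a positive threshold depending only on $x$ and $K$.

**Theorem 1.** *Let $x>x_p$ and $0<T\le D^{1/2}\lambda^{-30}$. Suppose that either (a) $A>3Q$, or (b) $A>0$ and $T\ge D\lambda^{11}$. Then, for every site $i$ and every sample size, the joint probability over dilution and spins satisfies*

$${\rm Prob}\left(i\in\mathcal C,\ \sigma_i\cdot z<\sqrt{2/3}\right)\le e^{-\lambda^2/C}. \tag{4}$$

*Hence the mean staggered magnetization of $\mathcal C$ is at least $0.8\,\theta$ per lattice site. In case (b) the same bound holds for the whole crystal in the thermodynamic limit.*

**Theorem 2.** *Assume in addition that $x<1$. Let each spin be redrawn at unit rate from its conditional Gibbs distribution, starting in equilibrium. For all large $t$, and all sufficiently large samples centered at the origin,*

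$$\overline{\langle\sigma_0^z(0)\sigma_0^z(t)\rangle-\langle\sigma_0^z\rangle^2}\ \ge\ t^{-\zeta},\qquad \zeta=T D^{-5/6}\lambda^{13}, \tag{5}$$

*where the bar is the average over dilution.*

**Theorem 3.** *For the interaction (2) over the first three shells, and lattice constants with $1.47\le a/c\le1.51$, one has $A>3Q$ at every $x>x_p$.*

This range of $a/c$ contains both $MnF_2$ and $ZnF_2$. Isotropic exchange does not alter $A$, so in case (b) a frustrating exchange may be any fixed multiple of $D$.

We begin with Theorem 3, setting $c=1$. The bond graph has cubic symmetry. The two neighbors along $c$ and the four along $a$ therefore share the same values $\tau$ and $q$. The eight nearest neighbors have a value $\tau_1$, and their $q$ vanishes. Equation (3) gives

$$A=3(1-a^{-3})\,\tau+\frac{24(a^2-1)}{(2a^2+1)^{5/2}}\,4\tau_1,\qquad Q=(2+4a^{-3})\,q .$$

A spanning forest of $\mathcal C$ has one bond per site, so $4\tau_1\ge\theta$. The Harris inequality gives $\tau+q\ge x\theta$.

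To bound $q$, note that $0$ and $u$ have four common neighbors, all vacant with probability $v=(1-x)^4$. Let $\theta'$ be the probability that $0$ is joined to infinity by a path avoiding these four sites. Then $q\le xv\theta'$. Such a path must use one of the other four neighbors of $0$. The event that those four are vacant and $0\in\mathcal C$ is therefore disjoint from it, and has probability $v\theta'$ by reflection. Thus $\theta\ge(1+v)\theta'$. Using $v^{-1}\ge1+4x+10x^2$, we obtain

$$\frac{A-3Q}{\theta}\ \ge\ 2.05x+0.42-\frac{11.84\,x}{2+4x+10x^2}.$$

After the denominator is cleared, the right side is at least $0.84-6.06x+12.4x^2$. This quadratic has negative discriminant, which proves Theorem 3.

For Theorem 1 we first treat case (a). Lengths are now measured in lattice constants, in the maximum norm. Set

$$\delta=\lambda^{-2},\qquad \rho=\lceil\lambda^2\rceil,\qquad \eta=D^{1/2},\qquad b\simeq D^{-1/6}\lambda^{-8},$$

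with $b$ a multiple of $\rho$. An occupied site is *anchored* if its cluster has diameter at least $\rho$, and *loose* otherwise.

We need one fact about percolation at $x>x_p$. With probability at least $1-Ce^{-\rho/C}$, a cube of side $\rho$ contains an anchored site, and any two anchored sites of the concentric cube of side $3\rho$ are joined within the concentric cube of side $7\rho$. This is the standard consequence of the Grimmett–Marstrand slab theorem [15]. It is usually stated for the simple cubic lattice, but the proof requires only translation and reflection symmetries, which our bond graph has (see also [16]).

Divide the lattice into *blocks* of side $b$. Let $B^1$ and $B^2$ be the cubes of $3^3$ and $5^3$ blocks centered on a block $B$. We call $B$ *good* if it has the following two properties, and *bad* otherwise.

(i) It contains an anchored site, and for every function $f$ and all anchored $i,j\in B^1$,

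$$|f_i-f_j|^2\le C\rho^3\sum_{{\rm anchored\ bonds\ in\ }B^2}|\nabla f|^2 . \tag{6}$$

(ii) For each $u$ within the range of $K$, the number of anchored $i\in B$ with $i+u$ anchored is within $\varepsilon b^3$ of $2b^3\tau(u)$. The number with $i+u$ loose is within $\varepsilon b^3$ of $2b^3q(u)$. Here $\varepsilon$ is a small constant, fixed below.

To obtain (i), choose an anchored site in each cube of side $\rho$ and join adjacent ones by the paths just described. These paths have length at most $C\rho^3$, and each bond lies on a bounded number of them. Equation (6) follows because effective resistances in a three-dimensional cubic grid are bounded [17]. Property (ii) follows from Hoeffding's inequality, since the terms counted are independent at distances above $C\rho$. A block is therefore bad with probability at most $e^{-\lambda^2/C}$, and this event depends only on sites within a distance $3b$.

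Group the blocks into *cells*, each $\lceil D^{-3}\rceil$ blocks on a side. Let $\mathcal E$ be the event that, for every $n$, each connected union of $n$ cells within $\lambda n$ cells of the origin contains at most $D^2n$ bad blocks. Then

$${\rm Prob}(\mathcal E)\ge1-e^{-\lambda^2/C}. \tag{7}$$

Indeed, with $j=\lfloor D^2n\rfloor+1$, such a union is covered by a connected set of at most $Cj$ cubes of side $\lceil D^{-2}\rceil$ cells. Any $j$ bad blocks in it include $j/C$ independent ones. There are at most $e^{C\lambda j}$ choices of the cover and of these blocks, each with probability at most $e^{-\lambda^2j/C}$. Summing over $j$ gives (7). From now on we fix an arrangement of ions in $\mathcal E$.

We next define contours. Let $U(\alpha)$ be the cap of unit vectors within an angle $\alpha$ of $z$, and let $\alpha_0=\arccos\sqrt{2/3}$. For a good block put

$$\varphi(B)=\min_{s=\pm1}\ \max_{{\rm anchored}\ i\in B^1}\angle(s\sigma_i,z).$$

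Let $s(B)$ be the minimizing sign, with $+1$ in a tie, and let $m_B$ be the maximizing vector $s(B)\sigma_i$. For bad blocks put $\varphi=\pi$ and $s=+1$. Touching blocks with $\varphi<\pi/2$ have the same sign, and $s=+1$ outside the sample.

A *contour* $\Gamma$ is a connected component of the union of the closed cells that contain a block with $\varphi>\alpha_0$. Every face across which $s$ changes lies in a contour. Those lying in $\Gamma$ form a closed surface, so they are the jumps of a function $\omega_\Gamma=\pm1$ equal to $+1$ at infinity. Moreover $s=\prod_\Gamma\omega_\Gamma$. If the origin is anchored and $\sigma_0\notin U(\alpha_0)$, some contour contains or encloses it. If that contour has $n$ cells, it lies within $n$ cells of the origin.

Given $\Gamma$, we choose the region and the angle at which to fold. Put $\alpha_k=\alpha_0-5k\delta$. Let $\Omega_k$ consist of the blocks within $(k+1)\lceil D^{-2}\rceil$ blocks of $\Gamma$, and let $N_k$ count those with $\varphi>\alpha_k$. For $k\le20\lambda+1$ we have $n\le N_k\le CnD^{-9}$. Hence $N_{k+1}\le2N_k$ for some $k\le20\lambda$. Set $\alpha=\alpha_{k+1}$.

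By averaging over the distance from $\Gamma$, there is a neighborhood $\Omega$, with $\Omega_k\subset\Omega\subset\Omega_{k+1}$, such that at most $CD^2N_k$ of the blocks counted by $N_{k+1}$ lie within five blocks of its boundary. Call the blocks of $\Omega$ with $\varphi>\alpha$ *active*. Their number $N$ satisfies $N_k\le N\le2N_k$. An active block is *exceptional* if it is bad or lies within five blocks of the boundary of $\Omega$. All bad blocks of $\Omega$ belong to $\Gamma$, so at most $CD^2N$ blocks are exceptional.

No other contour meets $\Omega$, so $s\,\omega_\Gamma$ is constant there. If it equals $-1$, then $\Omega$ contains no fixed spins and we interchange $z$ and $-z$. We may thus assume $s=\omega_\Gamma$ on $\Omega$.

Choose an orthonormal frame with $e_1\cdot z=\sin(\alpha+3\delta)$ and $e_2\cdot z=e_3\cdot z>0$. Then $e_a\cdot z=3^{-1/2}+O(1/\lambda)$ for $a=1,2,3$, and the positive octant contains $U(\alpha+3\delta)$. The azimuth of the frame is taken from $\lceil1/\delta\rceil$ equally spaced values. At least $N/3$ nonexceptional active blocks have $\varphi>\alpha+5\delta$. We can therefore choose the azimuth so that, for at least $\delta N/6$ of them, the azimuths of $m_B$ and $-e_1$ differ by at most $\pi\delta$. Call these blocks *selected*.

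The data consisting of $\Gamma$, $k$, $\Omega$, the frame, the active blocks, $\omega_\Gamma$ and the sign $s\,\omega_\Gamma$ form a *label*. We have $n\le N$, and $\omega_\Gamma$ jumps only on faces of active blocks. For contours within $\lambda n$ cells of the origin there are consequently at most $e^{C\lambda N}$ labels with $N$ active blocks. We shall show that the set $\mathcal A$ of configurations with a given label satisfies

$$\mu(\mathcal A)\le e^{-\beta\Delta N},\qquad \Delta=\delta^2Db^3/C . \tag{8}$$

Since $\beta\Delta\ge\lambda^2/C$, summing over labels and using (7) gives (4) for all anchored sites.

To prove (8) we transform the spins. Let $\mathcal G$ be the graph of anchored sites in $\Omega$, and let $\mathcal W$ be its sites in active blocks. In the chosen frame the folded spin is

$$r_i=(|\sigma_i^1|,|\sigma_i^2|,|\sigma_i^3|).$$

A component at a site of $\mathcal W$ is *strong* if $r_i^a\ge\delta^3$, and *weak* otherwise. Write $U=U(\alpha+\delta)$. A site is *mixed* if $r_i\in U$ but $\sigma_i\notin\pm U$. Two injective maps of $U(\pi/3)$ into itself keep the azimuth and change the polar angle $\vartheta$:

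$$\Psi:\ \vartheta\mapsto\vartheta-\eta\max(\vartheta-\alpha,0),\qquad \Psi_1:\ \vartheta\mapsto\vartheta-\frac{\eta\delta\,\vartheta}{\alpha+\delta}\quad{\rm on}\ U,$$

with $\Psi_1=\Psi$ outside $U$. Both have Jacobian $1+O(\eta)$.

Given $\sigma\in\mathcal A$, define $\sigma'$ and $\tilde\sigma$ as follows.

1. Multiply each spin outside $\mathcal W$ by $\omega_\Gamma$. A loose cluster is reversed as a whole, and only if $\omega_\Gamma=-1$ on all its sites.
2. On $\mathcal W$, make the strong components positive and give the weak ones arbitrary signs. Call the result $\sigma'$. On $\mathcal W$ it lies in $U(\pi/3)$.
3. Apply $\Psi_1$ at the mixed sites and $\Psi$ at the other sites of $\mathcal W$. Call the result $\tilde\sigma$.

The fixed spins are unchanged. On $\mathcal G\setminus\mathcal W$ we have $\tilde\sigma_i=r_i\in U(\alpha)$, where $\Psi$ is the identity.

Consider first the exchange energy. Bonds not touching $\mathcal W$ keep their energy, and those from $\mathcal W$ to the outside of $\Omega$ contribute at most $Cb^3D^2N$. For a bond of $\mathcal G$,

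$$\tfrac12|\sigma_i-\sigma_j|^2=\tfrac12|r_i-r_j|^2+F_{ij},\qquad F_{ij}=2\sum_{a:\ \sigma_i^a\sigma_j^a<0}r_i^ar_j^a .$$

Let $F(\sigma)$ be the sum of the $F_{ij}$. Let $Y$ be the sum of $|\sigma_i-\sigma_j|^2$ over the bonds of $\mathcal G$ whose ends do not lie in the same one of the caps $\pm U$. We claim that, with $\gamma=\eta\delta^2/C$ and $\eta'=C\eta/\delta^2$,

$$E(\tilde\sigma)-E(\sigma)\le F(\sigma')-(1-\eta')F(\sigma)-\gamma Y+Cb^3D^2N . \tag{9}$$

Step 2 changes the energy on $\mathcal G$ by $F(\sigma')-F(\sigma)$. In step 3, neither map increases lengths. The map $\Psi$ shrinks them by a factor $1-\eta\delta/C$ outside $U(\alpha+\delta/2)$, and $\Psi_1$ does so everywhere. There are three kinds of bond.

- Both ends lie in the same one of $\pm U$. Then step 3 does not raise the energy.
- The ends lie in opposite caps, or one is mixed and the other lies in $\pm U$. Then $F_{ij}\ge\delta^2$. The change in step 3 and the term $\gamma|\sigma_i-\sigma_j|^2$ are both $O(\eta)$, so their sum is at most $\eta'F_{ij}$.
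- In all other cases both ends are moved by the same map, and a fraction at least $\delta/C$ of the arc between them is strictly shortened. The energy falls by at least $\gamma|r_i-r_j|^2=\gamma(|\sigma_i-\sigma_j|^2-2F_{ij})$.

Adding these contributions gives (9).

For the anisotropy energy we claim

$$V(\tilde\sigma)-V(\sigma)\le\tfrac12\gamma Y-3\Delta N . \tag{10}$$

Pairs touching exceptional blocks, or lying within $\rho+R$ of a face of an active block, contribute at most $C(D^2+\rho/b)Db^3N$. Every other pair whose energy changes lies inside a nonexceptional active block $B$, where the loose spins are multiplied by $s=s(B)$. Let $Y_B$ be the part of $Y$ in $B^2$, so that $\sum_BY_B\le125Y$. Call $B$ *rough* if $C\rho^3Y_B\ge\delta^6$, with the constant of (6), and *smooth* otherwise.

In a rough block $\gamma Y_B\ge\lambda^2Db^3/C$, whereas $V$ changes by at most $CDb^3$. The change is therefore at most $\gamma Y_B/250-Db^3$.

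In a smooth block with $\varphi\le\alpha+2\delta$, every anchored spin has $\tilde\sigma_i=s\sigma_i+O(\eta)$. The change is $O(\eta Db^3)$.

There remain the smooth blocks with $\varphi>\alpha+2\delta$. By (6), any 1-Lipschitz function of the spin that is constant on each of $\pm U$ varies by less than $\delta^3$ over the anchored sites of $B^1$. Put $m=m_B$. If $m$ were in $-U(\alpha+2\delta)$, the minimality of $s$ would force another $s\sigma_j$ into $U(\alpha+2\delta)$. This is excluded by taking the function $\sigma\cdot z$ truncated to $[-\frac12,\frac12]$. We may therefore use the function $\min(|s\sigma-m|,\delta^3)$, which shows that every anchored $s\sigma_i$ in $B^1$ is within $\delta^3$ of $m$. The minimality of $s$ also gives $m\cdot z\ge-C\delta^3$.

Write $m=m_+-m_-$, where $m_\pm$ have nonnegative components with disjoint supports. Let $\ell$ be the sum of the components of $m_-$. The transformation replaces $s\sigma_i$ by $m_++m_-+O(\delta^3)$, and

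$$[(m_++m_-)\cdot z]^2-(m\cdot z)^2=4(m_+\cdot z)(m_-\cdot z)\ge\left(\frac{2\sqrt2}{3}-o(1)\right)\ell .$$

Here we used $m_-\cdot z\ge(3^{-1/2}-o(1))\ell$ and $m_+\cdot z\ge6^{-1/2}-o(1)$. The latter holds because one of $m_\pm$ has length at least $2^{-1/2}$ and $m\cdot z\ge-C\delta^3$. By (ii), the anchored pairs lower the energy by $2b^3DA$ times this difference, up to an error $C(\varepsilon\ell+\delta^3)Db^3$.

A pair of one anchored and one loose spin raises the energy by at most $2D|K(u)m_-|+CD\delta^3$, whatever the direction of the loose spin. Since $(e_a\cdot z)^2=\frac13+o(1)$, the average of $|K(u)e_a|^2$ over an orbit of the point group is $\frac13{\rm tr}K(u)^2+o(1)$. Hence

$$\sum_uq(u)|K(u)m_-|\le(\sqrt2\,Q+o(1))\,\ell .$$

Pairs of loose spins are unchanged. The total change in the block is at most

$$-2b^3D\left[\frac{2\sqrt2}{3}(A-3Q)-C\varepsilon-o(1)\right]\ell+C\delta^3Db^3 . \tag{11}$$

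We fix $\varepsilon$ so that the bracket is bounded below by a positive constant. In a smooth selected block,

$$m\cdot e_1=-\sin(\varphi-\alpha-3\delta)+O(\delta^2)\le-\delta ,$$

so $\ell\ge\delta$. Each of the at least $\delta N/6$ selected blocks, rough or smooth, thus gains at least $\delta Db^3/C$. The errors total at most $C\delta^3Db^3N$, and (10) follows.

Combining (9) and (10), we have, for every choice of the weak signs of $\sigma'$,

$$e^{-\beta H(\sigma)}\le e^{-2\beta\Delta N-\beta\gamma Y/2}\;e^{-\beta(1-\eta')F(\sigma)}\;e^{\beta F(\sigma')-\beta H(\tilde\sigma)} . \tag{12}$$

It remains to bound the entropy of the signs. Fix $r$, the spins outside $\mathcal W$, and the pattern $\xi$ of strong signs of $\sigma$. The function $F$ is a ferromagnetic Ising Hamiltonian for the weak signs. Its partition function is a polynomial with nonnegative coefficients in the pinned signs, so it is largest when they are all positive. Call this largest value $Z_+(\beta)=\sum_{\sigma'}e^{-\beta F(\sigma')}$.

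By the first Griffiths inequality [18], a term of $F$ with strength $w$ is nonzero with probability at most $e^{-\beta w}$ in this model. Thus $-d\ln Z_+/d\beta\le Cb^3N/\beta$, and

$$Z_+((1-\eta')\beta)\le e^{C\eta'b^3N}Z_+(\beta)\le e^NZ_+(\beta). \tag{13}$$

To count the patterns $\xi$, consider for each $a$ the connected components in $\mathcal G$ of the set $\{r^a\ge\delta^3/2\}$ that contain a strong component $a$ at some site of $\mathcal W$. Let $\nu$ be their total number. To each attach the function $f$ equal to $\min(r^a-\delta^3/2,\,\delta^3/2)$ on it and to zero elsewhere. Let $Y_*$ be the sum of $|\nabla f|^2$ over all bonds and all these functions. Then $Y_*\le Y$.

Suppose that two or more of these sets, with the same $a$, have strong sites in one nonexceptional block $B$. By (6), each contributes at least $\delta^6/(C\rho^3)$ to $Y_*$ within $B^2$. Therefore

$$\nu\le CN+C\rho^3\delta^{-6}Y_* .$$

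The pattern $\xi$ is determined by one sign for each of the $\nu$ sets, together with the list of bonds inside them across which the sign changes. These bonds touch $\mathcal W$. Let $j(\xi)$ be the length of the shortest list producing $\xi$. Each entry contributes at least $\delta^6$ to $Y$, so $2Y\ge Y_*+\delta^6j(\xi)$. Since $\beta\gamma\delta^6\ge\lambda^{14}/C$,

$$\sum_\xi e^{-\beta\gamma[Y_*+\delta^6j(\xi)]/4}\le2^\nu e^{-\beta\gamma Y_*/4}\left(1+e^{-\beta\gamma\delta^6/4}\right)^{Cb^3N}\le e^{CN}. \tag{14}$$

Now average (12) over $\sigma'$ with weights $e^{-\beta F(\sigma')}/Z_+(\beta)$, and sum over the weak signs of $\sigma$ using (13). At each mixed site, change variables by $\Psi^{-1}\Psi_1$. This map is a bijection of $U$, and it leaves $Y_*$, $j(\xi)$ and the sets of strong and weak components unchanged. Afterwards $\tilde\sigma$ no longer depends on $\xi$, and (14) can be applied.

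Finally change variables by $\Psi$ on $\mathcal W$ and by the signs of step 1 elsewhere. The Jacobians together cost at most $e^{C\eta b^3N}\le e^N$. The remaining integral of $e^{-\beta H(\tilde\sigma)}$ is at most the full partition function. Thus $\mu(\mathcal A)\le e^{-2\beta\Delta N+CN}$, which proves (8) and case (a).

In case (b) the loose clusters can be averaged out. Let $\bar V$ be the mean of $V$ under independent random reversals of the loose clusters contained in active blocks of the sample. These reversals preserve $E$ and $\mathcal A$. The difference $V-\bar V$ is a sum of at most $Cb^3N$ centered terms of size $O(D)$. They can be divided into $C\rho^3$ classes, each consisting of independent terms. The inequalities of Jensen, Hölder and Hoeffding give

$$e^{-\beta\bar V}\le{\rm Av}\,e^{-\beta V}\le e^{-\beta\bar V+C\rho^3\beta^2D^2b^3N}.$$

For $T\ge D\lambda^{11}$ the extra exponent is $o(\beta\Delta N)$, so we may prove (8) with $\bar V$ in place of $V$. The blocks to which (11) applies contain no fixed spins, and $\bar V$ has no anchored–loose terms in their interiors. Hence (11) holds with $Q$ omitted, and $A>0$ suffices.

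The loose clusters also contribute little to the staggered magnetization in case (b). At $D=0$ those inside the sample are independent and symmetric, and each has at most $C\rho^3$ sites. The relative entropy of $\mu$ with respect to that measure is at most $C\beta D$ per site. The entropy inequality and Hoeffding's bound limit their mean staggered magnetization per site to $C(\rho^3\beta D)^{1/2}=o(1)$. Since $\sqrt{2/3}>0.8$, Theorem 1 is proved.

For Theorem 2 we follow the rare-region idea of Refs. [12,13], using (8) to supply the barrier. Let $\Lambda$ be a cube of cells of side $L$ centered on the cell of the origin. Start from an arrangement in $\mathcal E$ with $0\in\mathcal C$. Fill the outer layer of $\Lambda$ to a depth of two lattice constants, and empty all sites outside $\Lambda$ within range $R$ of it. The resulting arrangements have probability at least $e^{-CL^2}$. In each of them the spins of $\Lambda$ are decoupled from the rest, so $\langle\sigma_0^z\rangle=0$.

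Good blocks of $\Lambda$ remain good, after adjusting the constants and restricting $B^1$ and $B^2$ to $\Lambda$. Indeed, paths that left $\Lambda$ can be rerouted through the filled layer, and the pair counts change by $O(\rho b^2)$. Equation (8) and the count of labels therefore hold in $\Lambda$, where each $\omega_\Gamma$ is defined up to an overall sign.

Fix a small constant $\varepsilon'$. Call a configuration *split* if some contour contains at least $\varepsilon'(L/b)^2$ blocks with $\varphi>\alpha_0$. For large $L$ such a contour has more than $L$ cells, so $\mathcal E$ applies to it. Hence

$$\mu({\rm split})\le e^{-\beta\Delta L^2/(Cb^2)} . \tag{15}$$

In an unsplit configuration, the isoperimetric inequality in a cube [19] shows that each $\omega_\Gamma$ takes one of its values on at most a fraction $C\varepsilon'^{3/2}$ of the blocks. Choose this value to be $-1$. Then $S=s\prod_\Gamma\omega_\Gamma$ is a constant sign throughout $\Lambda$.

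Updating one spin changes $s$ and $\varphi$ on at most 27 blocks, and affects a bounded number of contours. If the configurations before and after are unsplit and $\varepsilon'$ is small, some other block lies outside the negative regions of all affected contours. Evaluating $S$ there shows that it does not change.

If $\omega_\Gamma=-1$ at the origin for a contour of $n$ cells, the isoperimetric inequality applied to cells places $\Gamma$ within $Cn^{1/2}$ cells of the origin. By (8) and (15), the configuration is therefore unsplit with $S\sigma_0^z\ge\sqrt{2/3}$, except with small probability.

The stationary process visits a split configuration before time $t$ with probability at most $(1+CL^3t)\,\mu({\rm split})$. This is small for large $t$ if we take $L^2\simeq CTb^2\Delta^{-1}\ln t$. Then $\langle\sigma_0^z(0)\sigma_0^z(t)\rangle\ge\frac12$ in each of the chosen arrangements. All other arrangements contribute nonnegatively to (5), by reversibility. The average is thus at least $\frac12e^{-CL^2}$. Since $b^2/\Delta\le CD^{-5/6}\lambda^{12}$, Theorem 2 follows.

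In conclusion, weak dipolar anisotropy supports antiferromagnetic LRO in this model at every $x>x_p$, although it is random and frustrating. The order extends from $T\to0$, where the finite clusters may freeze, to temperatures far above $D$. Slowly relaxing clusters are present throughout, and for $T<D^{5/6}\lambda^{-13}$ the integrated relaxation time diverges in the thermodynamic limit.

The spins here are classical and the dipolar interaction has finite range. The threshold on $D$ depends on $x$ and has not been evaluated. The theorems therefore do not give numerical predictions for the sample of Ref. [4], and they say nothing about its critical exponents. Whether a narrow disordered interval above $x_p$ exists at fixed $D$ remains open.

---

[1] D. P. Belanger and H. Yoshizawa, Phys. Rev. B **47**, 5051 (1993); G. Álvarez et al., Phys. Rev. B **86**, 024416 (2012).

[2] E. P. Raposo, M. D. Coutinho-Filho and F. C. Montenegro, arXiv:cond-mat/9511036.

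[3] R. A. Cowley et al., Phys. Rev. B **21**, 4038 (1980).

[4] F. C. Montenegro, D. P. Belanger, Z. Slanič and J. A. Fernandez-Baca, arXiv:cond-mat/9907450.

[5] F. C. Montenegro, D. P. Belanger, Z. Slanič and J. A. Fernandez-Baca, J. Appl. Phys. **87**, 6537 (2000).

[6] H.-O. Georgii, J. Stat. Phys. **25**, 369 (1981); M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, J. Phys. A **20**, L313 (1987).

[7] P. Dario and C. Garban, arXiv:2311.16546.

[8] V. A. Malyshev, Commun. Math. Phys. **40**, 75 (1975).

[9] Y. Chen, J. Zhou, R. Liu and H.-J. Zhou, arXiv:2507.11445.

[10] A. Giuliani, arXiv:0803.3576.

[11] N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[12] D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987).

[13] M. Wouts, arXiv:1206.2952.

[14] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989).

[15] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. Lond. A **430**, 439 (1990); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Ch. 7; M. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

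[16] S. Martineau and V. Tassion, arXiv:1312.1946, remark after Theorem 1.2.

[17] A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky and P. Tiwari, Comput. Complexity **6**, 312 (1996).

[18] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).

[19] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
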